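\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{A $\Delta^2_1$ well-ordering of the reals with Martin's Maximum and $(*)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any cardinal $\lambda$, every model of $\MM^{++}$ has a generic extension
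with the same $\omega_1$-sequences in which the reals have a $\Delta^2_1$
well-ordering and the following still hold: Woodin's axiom $(*)$,
$\MM^{+\omega}$, $\PFA^{++}$, and $\MM^{++}$ for posets of size at most
$\lambda$. So these axioms, even with large cardinals, do not give the
$\Sigma^2_1$ absoluteness that CH gives. Under $(*)$ no well-ordering of the
reals is definable over $H(\omega_2)$ without parameters, and the coding has to
take place one level higher. Each real is attached to a stationary set of
submodels of $H(\omega_2)$, and we destroy some of these sets.
\end{abstract}

\section{Preface}

Large cardinals rule out well-orderings of the reals in $L(\mathbb R)$. Whether
they rule out $\Sigma^2_1$ well-orderings depends on the continuum. Woodin
showed that, given a proper class of measurable Woodin cardinals, all generic
extensions satisfying CH have the same $\Sigma^2_1$ theory, and none of them has
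a $\Sigma^2_1$ well-ordering of the reals (see \cite{Tower,Beyond}). One would
like to know whether a forcing axiom can do what CH does here. So far, each of
the following has been shown compatible with a $\Sigma^2_1$ well-ordering and
with large cardinals:
\begin{enumerate}
\item Martin's Axiom for $\sigma$-centered posets (Woodin and Solovay; see the
account in \cite{AS2});
\item Martin's Axiom (Abraham and Shelah, first in \cite{AS1}, and then with
$2^{\aleph_0}=\aleph_2$ in \cite{AS2});
\item $\PFA^{++}$ (Asper\'o \cite{Asp});
\item $\MM^{+\omega}$ (Larson \cite{L08}).
\end{enumerate}

In \cite{AS2,Asp,L08} the well-ordering is definable over $H(\omega_2)$ without
parameters, and it is $\Sigma^2_1$ by an argument of Solovay. This approach ends
at Woodin's axiom $(*)$, which says that $L(\mathbb R)$ satisfies determinacy and
that $L(\mathcal P(\omega_1))$ is a $\bP_{\max}$ extension of it \cite{W}. Since
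$\bP_{\max}$ is homogeneous, $(*)$ forbids any well-ordering of the reals that is
so definable. With large cardinals it also fixes the theory of $H(\omega_2)$, and
Asper\'o and Schindler \cite{AspS} proved that it follows from $\MM^{++}$. Two
questions result.
\begin{enumerate}
\item Does $(*)$, perhaps together with Martin's Maximum, exclude $\Sigma^2_1$
well-orderings, or decide the $\Sigma^2_1$ theory?
\item How much of $\MM^{++}$ is compatible with a $\Sigma^2_1$ well-ordering?
\end{enumerate}

A poset is \emph{ssp} if it preserves stationary subsets of $\omega_1$. We say
that $\MM^{++}$ \emph{holds for} $Q$ if, given $\aleph_1$ dense subsets of $Q$
and $\aleph_1$ names for stationary subsets of $\omega_1$, some filter $g$ meets
the dense sets and makes
$\dot S^g=\{\alpha\mid \exists q\in g\ (q\Vdash\alpha\in\dot S)\}$ stationary for
each of the names $\dot S$. The axiom $\MM^{++}$ asserts this for all ssp posets,
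and $\PFA^{++}$ for all proper posets. The axiom $\MM^{+\omega}$ asserts it for
all ssp posets, but with only countably many names.

\begin{theorem}\label{main}
Assume $\MM^{++}$. Let $\lambda$ be a cardinal and $A$ a set of reals. There is a
$\sigma$-closed poset, preserving cofinalities and adding no
$\omega_1$-sequences of ordinals, that forces the following.
\begin{enumerate}
\item The reals have a $\Delta^2_1$ well-ordering, and $A$ is $\Delta^2_1$.
\item $(*)$ and $\MM^{+\omega}$ hold.
\item $2^{\aleph_2}>\lambda$, and $\MM^{++}$ holds for every ssp poset $Q$ that
has at least one of these properties:
\begin{enumerate}
\item $Q$ forces that $2^{\aleph_2}$ is not collapsed to $\aleph_1$ (for
instance, $|Q|<2^{\aleph_2}$);
\item $Q$ is proper;
\item $Q$ adds no reals;
\item $Q$ changes the cofinality of $\omega_2$ to $\omega$.
\end{enumerate}
\end{enumerate}
\end{theorem}

All definitions here are without parameters. Let $T_\lambda$ be the conjunction
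of $(*)$, $\MM^{+\omega}$, $\PFA^{++}$, and $\MM^{++}$ for ssp posets of size at
most $\lambda$.

\begin{corollary}\label{cor}
Suppose that there is a supercompact cardinal, and let $\lambda$ be arbitrary.
\begin{enumerate}
\item Some set-generic extension satisfies $T_\lambda$ and has a $\Delta^2_1$
well-ordering of the reals. Any given real can be made $\Delta^2_1$ as well.
\item Two set-generic extensions with the same $H(\omega_2)$ satisfy $T_\lambda$
and disagree on a $\Sigma^2_1$ sentence.
\item $T_\lambda$ does not imply $\MM^{++}$.
\end{enumerate}
\end{corollary}

Large cardinals above the size of the forcing survive, so the answer to the first
question is no. As for the second, the theorem stops short of $\MM^{++}$ itself,
which fails in our models. It does cover every fragment obtained by bounding the
size of the posets or by allowing only countably many names. An argument from
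$\MM^{++}$ against $\Sigma^2_1$ well-orderings would have to use uncountably many
names and an improper poset of size at least $2^{\aleph_2}$.

The coding device is a way for a transitive $N\prec H(\omega_2)$ of size
$\aleph_1$ to code a real, with no auxiliary parameter. Under $\MM^{++}$ each
real $x$ is coded by stationarily many $N$. The assertion that this set is
nonstationary is $\Sigma^2_1$, and we make it true for selected $x$ by adding a
club. The difficulty is to keep the forcing axioms, since they tend to produce
models that code $x$. We deal with it by making the code depend on the family
$N^+$ of \emph{all} sets of ordinals amenable to $N$. For $N=H(\omega_2)$ this is
the power set of $\omega_2$. A poset that does not collapse it to size $\aleph_1$
has not yet fixed the code, and further forcing can erase the code.

Several ingredients are borrowed. The use of order types comes from Woodin's
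principle $\psi_{AC}$ \cite{W}. The idea of evading $\MM^{+\omega}$ by a property
that involves $\aleph_1$ stationary sets is Larson's \cite{L08}. The set $I$ below
is a variant of the internal part of a model, studied by Foreman, Todorcevic,
Krueger and Cox (see \cite{Cox}). Arguments that retain part of a forcing axiom
while adding a subset of $\omega_2$ appear in \cite{L00,Zoble,Cox}, and
Lemmas~\ref{master} and~\ref{preserve} follow their pattern.

A $\Sigma^2_1$ formula has the form ``there is $Z\subseteq H(\omega_1)$ such that
$(H(\omega_1),\in,Z)\models\varphi$'' with $\varphi$ first order. A relation is
$\Delta^2_1$ if both it and its complement are $\Sigma^2_1$. We need Solovay's
argument in the following form (compare \cite[Section 1]{AS2}).

\begin{lemma}[Solovay]\label{solovay}
Under $\mathrm{MA}_{\aleph_1}$, every assertion about a real $x$ of the form
``there is $Z\subseteq H(\omega_2)$ such that
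$(H(\omega_2),\in,Z)\models\varphi(x)$'' is equivalent to a $\Sigma^2_1$ formula.
\end{lemma}

\begin{proof}
Begin with an existential quantifier over sequences
$\vec a=\langle a_\alpha\mid\alpha<\omega_1\rangle$ of pairwise almost disjoint
infinite subsets of $\omega$. Whichever $\vec a$ is chosen, almost disjoint coding
\cite{JS} shows that every subset of $\omega_1$ equals
$\{\alpha\mid a_\alpha\cap r\text{ is finite}\}$ for some real $r$. Thus reals
represent all relations on $\omega_1$ and all isomorphisms between them.
Well-foundedness of such a relation is first order over
$(H(\omega_1),\in,\vec a)$. This gives an interpretation of $(H(\omega_2),\in)$,
uniform in $\vec a$, under which subsets of $H(\omega_2)$ become sets of reals.
\end{proof}

\section{Levels and their codes}

A \emph{filtration} of a set of size $\aleph_1$ is a continuous increasing
$\omega_1$-sequence of countable sets whose union is that set. Any two
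filtrations agree on a club.

\begin{definition}
\begin{enumerate}
\item A \emph{level} is a transitive model $N$ of $\ZFC^-$ with $\omega_1\in N$.
We write $\delta_N$ for $N\cap\mathrm{Ord}$. A set $S\subseteq\omega_1$ is
\emph{$N$-stationary} if $S\in N$ and $S$ meets every club of $\omega_1$ that lies
in $N$.
\item A set $B\subseteq\delta_N$ is \emph{amenable} if $B\cap\gamma\in N$ for all
$\gamma<\delta_N$. The family of amenable sets is $N^+$. Note that
$\delta_N\subseteq N^+$.
\item A countable $\sigma\subseteq N^+$ is \emph{internal} if
$\sigma=\{(B)_n\mid n<\omega\}$ for some $B\in N^+$, where
$(B)_n=\{\xi\mid\omega\cdot\xi+n\in B\}$.
\end{enumerate}
\end{definition}

\subsection{Seals}

The family $N^+$ can grow in an outer model. Baumgartner's method for freezing
the branches of a tree \cite{B} prevents this.

Let $N$ be a level, and let $\langle\gamma_i\mid i<\omega_1\rangle$ be increasing
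and cofinal in $\delta_N$. Let $\cT$ be the tree of pairs $(i,a)$ with $a\in N$
and $a\subseteq\gamma_i$, where $(i,a)<(j,b)$ if $i<j$ and $a=b\cap\gamma_i$. Its
cofinal branches correspond exactly to the members of $N^+$.

\begin{definition}
A \emph{seal} of $N$ consists of a bijection $\omega_1\to N$, a sequence
$\langle\gamma_i\rangle$ as above, cofinal branches $b_\alpha$ of $\cT$ and nodes
$t_\alpha\in b_\alpha\setminus\bigcup_{\beta<\alpha}b_\beta$ for
$\alpha<\omega_1$, and a function into $\omega$ that is injective on each chain of
\[
\cT^*=\cT\setminus\bigcup_{\alpha<\omega_1}\{t\in b_\alpha\mid t>t_\alpha\}.
\]
We call $N$ \emph{settled} if it has a seal or $\cf(\delta_N)=\omega$.
\end{definition}

Being a seal is absolute between transitive models with the same $\omega_1$.

\begin{lemma}\label{seal}
\begin{enumerate}
\item Given a seal, every cofinal branch of $\cT$ is one of the $b_\alpha$.
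\item If $|N|=|N^+|=\aleph_1$ and $\cf(\delta_N)=\omega_1$, then some c.c.c.\
poset adds a seal of $N$ and adds no member of $N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call $\{t\in b_\alpha\mid t\ge t_\alpha\}$ the $\alpha$th tail. The tails are
pairwise disjoint, so each $t_\alpha$ lies in $\cT^*$. Suppose that a cofinal
branch $b$ is not listed. It has countable intersection with $\cT^*$ and with each
tail, so it meets uncountably many tails. Then it contains uncountably many of the
$t_\alpha$, which is a contradiction.

(2) List all cofinal branches without repetition and choose the nodes $t_\alpha$.
Then $\cT^*$ has no uncountable chain. By \cite{BMR}, the finite approximations to
the required function form a c.c.c.\ poset. By (1), it adds no branch.
\end{proof}

\subsection{The code of a level}

For infinite $x\subseteq\omega$, let $E_x\subseteq\omega\times\omega$ be a
bipartite graph, obtained recursively from $x$, whose components are one path with
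$2k+2$ vertices for each $k\in x$. (The two sides are separate copies of
$\omega$.) This graph is not complete, has no isolated vertices, and gives
different neighborhoods to different vertices. Its isomorphism type determines
$x$.

Suppose that $N$ is a level with
\begin{equation}\label{size}
|N|=|N^+|=\aleph_1\quad\text{and}\quad\cf(\delta_N)=\omega_1 .
\end{equation}
Take a filtration $\langle\sigma_\alpha\mid\alpha<\omega_1\rangle$ of $N^+$, and
for $S,T\subseteq\omega_1$ put
\[
I=\{\alpha\mid\sigma_\alpha\text{ is internal}\},\qquad
[S,T]=\{\alpha\in S\mid\otp(\sigma_\alpha\cap\delta_N)\in T\}.
\]
Modulo nonstationary sets, these do not depend on the filtration.

\begin{definition}\label{code}
A level $N$ \emph{splits} if it satisfies (\ref{size}) and both $S\cap I$ and
$S\setminus I$ are stationary for every $N$-stationary $S$. It \emph{codes} $x$ if
it splits and there are partitions $\langle S_m\mid m<\omega\rangle\in N$ and
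$\langle T_n\mid n<\omega\rangle\in N$ of $\omega_1$ into $N$-stationary sets such
that:
\begin{enumerate}
\item[(C1)] if $(m,n)\in E_x$, then $[S,T]$ is stationary for all $N$-stationary
$S\subseteq S_m$ and $T\subseteq T_n$;
\item[(C2)] if $(m,n)\notin E_x$, then $[S_m,T_n]$ is nonstationary.
\end{enumerate}
\end{definition}

The relation ``$N$ codes $x$'' is definable over $H(\omega_2)$ without parameters.
The graph carries the information, and splitting is what will allow us to erase
it.

\begin{lemma}\label{unique}
A level codes at most one real. It codes none if $[S,T]$ is stationary for all
$N$-stationary $S$ and $T$.
\end{lemma}

\begin{proof}
The second claim holds because no $E_x$ is complete. For the first, let
$\langle S_m\rangle,\langle T_n\rangle$ witness that $N$ codes $x$, and let
$\langle S'_m\rangle,\langle T'_n\rangle$ witness that it codes $y$. Write
$m\sim m'$ if $S_m\cap S'_{m'}$ is $N$-stationary, and $n\approx n'$ if
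$T_n\cap T'_{n'}$ is. Both relations are total in both directions. If $m\sim m'$
and $n\approx n'$, then each of $(m,n)\in E_x$ and $(m',n')\in E_y$ is equivalent
to the stationarity of $[S_m\cap S'_{m'},T_n\cap T'_{n'}]$. Since different
vertices have different neighborhoods, $\sim$ and $\approx$ are bijections. They
form an isomorphism of $E_x$ with $E_y$, so $x=y$.
\end{proof}

Call a transitive model $M$ of $\ZFC^-$ \emph{correct} if $\omega_1^M=\omega_1$
and every subset of $\omega_1$ that is stationary in $M$ is stationary.

\begin{lemma}\label{absolute}
Let $M$ be correct, and let $N\in M$ be a level that is settled in $M$. Then $N$
codes $x$ if and only if $x\in M$ and $M\models$ ``$N$ codes $x$''.
\end{lemma}

\begin{proof}
If $\cf(\delta_N)=\omega$ in $M$, both sides fail. Otherwise $M$ contains a seal.
By Lemma~\ref{seal}, $M$ computes $N^+$ correctly and contains a filtration of it.
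So $I$ and the sets $[S,T]$, for $S,T\in N$, lie in $M$, and $M$ is right about
every stationarity assertion in Definition~\ref{code}. Finally, if $N$ codes $x$
then $E_x=\{(m,n)\mid[S_m,T_n]\text{ is stationary}\}$ belongs to $M$, and
therefore so does $x$.
\end{proof}

\section{The forcing construction}

Throughout this section $V\models\MM^{++}$. Thus
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ in $V$ \cite{FMS}. We write
\[
H=H(\omega_2)^V,\qquad\delta=\omega_2^V .
\]
In every ssp extension, $H$ is a level of cardinality $|\delta|$, and the
$H$-stationary sets are the stationary subsets of $\omega_1$ from $V$. Stronger
conditions are smaller.

\subsection{Some facts on stationary sets}

We use $\MM^{++}$ in a standard equivalent form (see \cite[Theorem 2.53]{W} and
\cite{Cox}).

\begin{fact}\label{reflect}
Let $\bQ$ be ssp, $q\in\bQ$, $\theta$ a sufficiently large regular cardinal, and
$a\in H(\theta)$. There are $X\prec H(\theta)$ of size $\aleph_1$ with
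$\omega_1\cup\{\bQ,q,a\}\subseteq X$, and a filter $g$ on $\bQ\cap X$ with
$q\in g$, such that $g$ meets every dense set in $X$, and $\dot S^g$ is stationary
for every name $\dot S\in X$ for a stationary subset of $\omega_1$.
\end{fact}

(Apply $\MM^{++}$ below $q$ to $\bQ$ followed by a collapse of $H(\theta)^V$ to
$\omega_1$, and let $X$ be the range of the enumeration decided by the filter.) If
$\pi:X\to\bar X$ is the transitive collapse, then $\pi[g]$ is generic over
$\bar X$, and $\bar X[\pi[g]]$ is a correct model. Moreover $\pi(H)=X\cap H$.

For $S,T\subseteq\omega_1$ let
\[
\cS(S,T)=\{\sigma\in[\delta]^{\omega}\mid
\sigma\cap\omega_1\in S,\ \otp(\sigma)\in T\}.
\]
The next lemma is known. It underlies Woodin's proof that MM implies $\psi_{AC}$
\cite[Theorem 5.14]{W}.

\begin{lemma}\label{chang}
In $V$, if $S$ and $T$ are stationary then so is $\cS(S,T)$.
\end{lemma}

\begin{proof}
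For a model $\tau$ and $\gamma<\omega_2$, let $\tau(\gamma)$ be the set of values
$f(\gamma)$, where $f\in\tau$ is a function with domain $\omega_2$. Let $Z$ be the
set of countable $\tau\prec H(\omega_3)$ for which no
$\gamma\in\omega_2\setminus\tau$ satisfies
$\tau(\gamma)\cap\omega_1=\tau\cap\omega_1$.

We claim that $Z$ is nonstationary. Otherwise Fact~\ref{reflect}, applied to
$\Coll(\omega_1,H(\omega_3))$, gives $Y=X\cap H(\omega_3)$ such that
$Z\cap[Y]^\omega$ is stationary in $[Y]^\omega$. Take a countable
$\rho\prec H(\theta)$ with $Y\in\rho$ and $\tau=\rho\cap Y\in Z$. Then
$\gamma=Y\cap\omega_2$ lies in $\rho\setminus\tau$, and
$\tau(\gamma)\cap\omega_1\subseteq\rho\cap\omega_1=\tau\cap\omega_1$. This
contradicts $\tau\in Z$.

So every countable $\sigma\prec H(\theta)$ has $\sigma\cap H(\omega_3)\notin Z$.
Hence it has an extension $\sigma(\gamma)\prec H(\theta)$ with the same countable
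ordinals and a new ordinal below $\omega_2$. Given
$F:[\omega_2]^{<\omega}\to\omega_2$, start with a model $\sigma_0\ni F$ such that
$\sigma_0\cap\omega_1\in S$, and extend it in this way to get a continuous chain
$\langle\sigma_i\mid i<\omega_1\rangle$. For $i<j$ and
$0<\beta\in\sigma_i\cap\omega_2$, a surjection $\omega_1\to\beta$ in $\sigma_i$
shows that $\sigma_j\cap\beta=\sigma_i\cap\beta$. So the ordinals
$\otp(\sigma_i\cap\omega_2)$ increase strictly and continuously, and one of them
is in $T$.
\end{proof}

The next fact is due to Gitik \cite{G} and Veli\v{c}kovi\'c
\cite[Lemma 3.15]{V}; see also \cite[Section 2.5]{Cox}.

\begin{fact}\label{gv}
Let $W_1$ be a c.c.c.\ extension of $W$ that adds a real. In $W_1$, for every
stationary $S\subseteq\omega_1$, the set of $\sigma\in[\omega_2]^\omega\setminus W$
with $\sigma\cap\omega_1\in S$ is stationary.
\end{fact}

By lifting stationary sets, the same holds with $\omega_2$ replaced by any
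$P\in W$ that includes $\omega_1$ and has size at least $\aleph_2$ in $W$.

\subsection{The building blocks}

\noindent\textbf{The poset $C(\cS)$.}
Let $\omega_1\subseteq P$ and let $\cS\subseteq[P]^\omega$ be stationary. The
conditions of $C(\cS)$ are the continuous increasing sequences of members of $\cS$
of countable successor length, ordered by end extension. We use the following
standard properties \cite{FJ}. Suppose that $M\prec H(\theta)$ is countable,
$\cS\in M$ and $M\cap P\in\cS$. Then every descending sequence of conditions from
$M$ that meets all dense sets of $M$ has a lower bound, which puts $M\cap P$ in
position $M\cap\omega_1$. Consequently $C(\cS)$ adds no $\omega$-sequences of
ordinals, and it adds a filtration $\langle\sigma_\alpha\rangle$ of $P$ by members
of $\cS$. For each stationary $\cS'\subseteq\cS$ in the ground model, the set
$\{\alpha\mid\sigma_\alpha\in\cS'\}$ is stationary. In particular, $C(\cS)$
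preserves the stationarity of $S\subseteq\omega_1$ whenever
$\{\sigma\in\cS\mid\sigma\cap\omega_1\in S\}$ is stationary.

\begin{lemma}\label{fresh}
Let $N$ be a level with $\cf(\delta_N)>\omega$. Adding Cohen reals does not change
$N^+$. If $2^{\aleph_0}>|N|$, then forcing with $C(\cS)$ does not change $N^+$.
\end{lemma}

\begin{proof}
Both arguments are familiar, and the second is Silver's. Suppose that $p$ forces
$\dot B$ to be a new amenable set. For every $q\le p$ and $\gamma<\delta_N$ there
are $\gamma'\in(\gamma,\delta_N)$ and two extensions of $q$ that decide
$\dot B\cap\gamma$ in the same way and $\dot B\cap\gamma'$ in different ways.

For Cohen forcing, use this to choose an increasing sequence
$\langle\gamma_i\mid i<\omega_1\rangle$ and pairs of conditions such that the
$i$th pair agrees on $\dot B\cap\gamma_i$ and disagrees on
$\dot B\cap\gamma_{i+1}$. These pairs form an uncountable antichain in the square
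of the poset, which is impossible.

For $C(\cS)$, take a countable $M\prec H(\theta)$ containing the relevant objects,
with $M\cap P\in\cS$. Let $\gamma=\sup(M\cap\delta_N)<\delta_N$. Build a tree of
conditions $p_s\in M$ below $p$, for $s\in2^{<\omega}$, so that $p_s$ lies in the
$|s|$th dense open set of $M$, and $p_{s0}$ and $p_{s1}$ disagree on an initial
segment of $\dot B\cap\gamma$. Every branch has a lower bound, and this bound has
an extension deciding $\dot B\cap\gamma$. We get $2^{\aleph_0}$ different members
of $N$, a contradiction.
\end{proof}

\noindent\textbf{The posets $R_0$ and $R_1$.}
Let $W$ be an ssp extension of $V$ in which $\cf(\delta)>\omega$, and put
$P=(H^+)^W$. Over $W$, consider the following three steps. First add $|H|^+$ Cohen
reals, obtaining $W_1$. Then force with $C(\cS)$ for a stationary
$\cS\subseteq[P]^\omega$ of $W_1$. By Lemma~\ref{fresh} we still have $H^+=P$, and
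now $H$ satisfies (\ref{size}). Finally add a seal of $H$, as in
Lemma~\ref{seal}.

Let $R_0$ be this iteration with $\cS=[P]^\omega$. If $|P|\ge\aleph_2$ in $W$, let
$R_1$ be this iteration with $\cS=[P]^\omega\setminus W$.

\begin{lemma}\label{blocks}
Both posets force that $H$ is settled and that $H^+=P$. Moreover:
\begin{enumerate}
\item $R_0$ is proper.
\item $R_1$ is ssp over $W$ and forces that $H$ does not split.
\item Suppose that $W$ and $V$ have the same reals. If $|P|\ge\aleph_2$ in $W$,
then $R_0$ forces that $H$ splits. If $|P|=\aleph_1$ in $W$, then $R_0$ forces
that $H$ does not split.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion has been checked. In $R_0$ the middle step is $\sigma$-closed
and the other two are c.c.c., which gives (1).

Every internal set of the final model is computed from a member of $P$, so it lies
in $W$. For $R_1$, the generic filtration therefore has $I=\emptyset$. By
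Fact~\ref{gv}, $R_1$ is ssp. This proves (2).

For (3), we first show that every nonempty countable $\sigma\subseteq P$ in $W$ is
internal. Enumerate $\sigma$ as $\langle B_n\mid n<\omega\rangle$ in $W$. Since
$\cf(\delta)>\omega$, each countable subset of $H$ in $W$ is covered by a set in
$V$ of $V$-cardinality $\aleph_1$. As there are no new reals, every
$\omega$-sequence from $H$ is therefore in $V$, and hence in $H$. In particular
$\langle B_n\cap\gamma\mid n<\omega\rangle\in H$ for all $\gamma<\delta$. So
$\{\omega\cdot\xi+n\mid\xi\in B_n\}$ is amenable, and $\sigma$ is internal.

Thus, in the final model, the internal sets are exactly the nonempty countable
subsets of $P$ that lie in $W$ and are countable there. If $|P|=\aleph_1$ in $W$,
a filtration from $W$ shows that $I$ contains a club. Suppose that
$|P|\ge\aleph_2$, and let $S\in V$ be stationary. In $W_1$, the sets
$\sigma\in[P]^\omega$ with $\sigma\cap\omega_1\in S$ include stationarily many
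members of $W$, by properness, and stationarily many non-members, by
Fact~\ref{gv}. Hence $S\cap I$ and $S\setminus I$ are both stationary in the final
model.
\end{proof}

The next two lemmas show how to write a code on $H$ and how to erase one.

\begin{lemma}\label{write}
Let $W_0$ be an extension of $V$ by a proper poset that adds no
$\omega_1$-sequences of ordinals, and let $x\subseteq\omega$ be infinite. In $W_0$
there is an ssp poset forcing that $H$ is settled and codes $x$.
\end{lemma}

\begin{proof}
Fix partitions $\langle S_m\rangle,\langle T_n\rangle\in V$ of $\omega_1$ into
stationary sets, and let
\[
\cS_x=\bigcup\{\cS(S_m,T_n)\mid(m,n)\in E_x\}.
\]
For stationary $S,T\in V$, the set $\cS(S,T)$ is stationary in $W_0$, by
Lemma~\ref{chang} and properness. Since $E_x$ has no isolated vertices,
$C(\cS_x)$ is ssp. Let $W$ be the extension of $W_0$ by $C(\cS_x)$, with generic
filtration $\langle\tau_\alpha\rangle$ of $\delta$.

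The model $W$ has the same reals as $V$, and $\cf(\delta)=\omega_1$ there. The
poset $C(\cS_x)$ has size $\aleph_2$, so it preserves $\omega_3^{W_0}$. Every
subset of $\delta$ in $W_0$ is amenable to $H$, so $|H^+|\ge\aleph_2$ in $W$. Now
force with $R_0$. By Lemma~\ref{blocks}, $H$ becomes settled and splits.

For club many $\alpha$ we have $\tau_\alpha=\sigma_\alpha\cap\delta$ and
$\tau_\alpha\cap\omega_1=\alpha$. So $[S,T]$ agrees on a club with
$\{\alpha\mid\tau_\alpha\in\cS(S,T)\}$. This set is empty if $S=S_m$, $T=T_n$ and
$(m,n)\notin E_x$. If $(m,n)\in E_x$, and $S\subseteq S_m$ and $T\subseteq T_n$
are $H$-stationary, then it is stationary in $W$, and $R_0$ keeps it so. Thus (C1)
and (C2) hold.
\end{proof}

\begin{lemma}\label{erase}
Let $W$ be an ssp extension of $V$, and let $\cU\in W$ be a family of stationary
subsets of $\omega_1$. Suppose that one of the following holds:
\begin{enumerate}
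\item[(i)] $\cf(\delta)=\omega$ in $W$;
\item[(ii)] $|H^+|\ge\aleph_2$ in $W$;
\item[(iii)] $W$ is an extension of $V$ by a proper poset;
\item[(iv)] $W$ and $V$ have the same reals;
\item[(v)] $\cU$ is countable in $W$.
\end{enumerate}
Then some poset in $W$ forces that $H$ is settled and codes no real, while keeping
stationary all members of $\cU$ and all stationary subsets of $\omega_1$ from $V$.
\end{lemma}

\begin{proof}
In case (i) no forcing is needed, so assume $\cf(\delta)>\omega$. In case (ii) use
$R_1$. In case (iv), if (ii) fails, use $R_0$ and Lemma~\ref{blocks}(3).

In case (iii) use $R_0$. The composite forcing over $V$ is proper, so $\cS(S,T)$
remains stationary for all $H$-stationary $S$ and $T$. Then every such $[S,T]$ is
stationary, and Lemma~\ref{unique} applies.

In case (v), first force with $R_0$. If $H$ does not split, we are done. Otherwise
take disjoint stationary sets $\langle S_\xi\mid\xi<\omega_1\rangle\in V$. For
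each $U\in\cU$ there is at most one $\xi$ such that $U\setminus S_\xi$ is
nonstationary. Choose $\xi$ that is not of this kind for any $U$, and let
$K=\omega_1\setminus(S_\xi\cap I)$. Then $K$ has stationary intersection with each
$U\in\cU$. Because $H$ splits, it also has stationary intersection with each
$H$-stationary set. Add a club subset of $K$ by countable conditions \cite{BHK}.
This preserves $\omega_1$ and the stationarity of all stationary subsets of $K$.
The seal remains a seal, so $H^+$ and $I$ are unchanged. But $S_\xi\cap I$ is now
nonstationary, so $H$ does not split.
\end{proof}

\subsection{The coding poset}

Fix a set $A^*$ of infinite subsets of $\omega$ and a regular cardinal
$\mu\ge\omega_3$. Fix also a continuous increasing chain
$\langle N_\xi\mid\xi<\omega_2\rangle$ of transitive elementary submodels of $H$
of size $\aleph_1$, with $N_\xi\in N_{\xi+1}$ and with union $H$. Let
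\[
B^*=\{\xi<\omega_2\mid N_\xi\text{ codes a member of }A^*\}.
\]
Let $\bD$ consist of the closed bounded subsets of $\omega_2$ disjoint from $B^*$,
ordered by end extension. Let $\Add(\omega_2,\mu)$ add $\mu$ subsets of $\omega_2$
with conditions of size at most $\aleph_1$. Our poset is
\[
\bP=\bD\times\Add(\omega_2,\mu).
\]
If $\cf(\xi)=\omega$ then $\cf(\delta_{N_\xi})=\omega$, so $\xi\notin B^*$. Hence
$\bP$ is $\sigma$-closed, and $\bD$ adds an unbounded set.

\begin{lemma}\label{master}
Suppose that $\bQ=\bP*\dot R$ is ssp and that $q\in\bQ$ forces $H$ to be settled.
Suppose also that either $q$ forces that $H$ codes no real, or $q$ forces that $H$
codes $y$, for some fixed $y\in V\setminus A^*$. Let $X$ and $g$ be as in
Fact~\ref{reflect}, with these objects and $\langle N_\xi\rangle$ in $X$, and let
$\varepsilon=X\cap\omega_2$. Then $N_\varepsilon$ codes no real in the first case,
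and codes $y$ in the second. In both cases some $p^*\in\bP$ extends the
$\bP$-coordinates of all members of $g$.
\end{lemma}

\begin{proof}
We have $\pi(H)=X\cap H=N_\varepsilon$. By elementarity and the forcing theorem,
the correct model $\bar X[\pi[g]]$ satisfies about $N_\varepsilon$ what $q$ forces
about $H$. Lemma~\ref{absolute} gives the first assertion. By Lemma~\ref{unique},
$\varepsilon\notin B^*$.

By genericity, the union of the $\bD$-coordinates in $g$ is a closed unbounded
subset of $\varepsilon$ disjoint from $B^*$. Adding the point $\varepsilon$ gives
a condition in $\bD$. The $\Add(\omega_2,\mu)$-coordinates form a directed family
of size at most $\aleph_1$, so their union is a condition. Let $p^*$ be the
resulting pair.
\end{proof}

\begin{lemma}\label{distributive}
$\bP$ adds no $\omega_1$-sequences of ordinals, preserves cofinalities, and forces
$2^{\aleph_2}\ge\mu$.
\end{lemma}

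\begin{proof}
Let $p\in\bP$, and let $\langle D_\alpha\mid\alpha<\omega_1\rangle$ be dense open
sets. Since $\bP$ is proper, Lemma~\ref{erase}(iii) provides $\dot R$ as in
Lemma~\ref{master}. Apply that lemma with $q=(p,1)$ and
$\langle D_\alpha\rangle\in X$. Then $p^*\le p$ lies in every $D_\alpha$. This
proves the first claim. As $2^{\aleph_1}=\aleph_2$, we have $|\bD|=\aleph_2$, and
the $\Delta$-system lemma shows that $\bP$ is $\aleph_3$-c.c. The other claims
follow.
\end{proof}

From now on $G\subseteq\bP$ is generic. Note that $H(\omega_2)^{V[G]}=H$. In
particular, ``$N$ codes $x$'' has the same meaning in $V$ and in $V[G]$ for
$N\in H$.

\begin{lemma}\label{preserve}
$V[G]$ satisfies $\MM^{+\omega}$, and it satisfies $\MM^{++}$ for every ssp poset
with one of the properties (a)--(d) of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot Q$ is ssp, that
$\langle\dot D_\alpha\mid\alpha<\omega_1\rangle$ are dense in $\dot Q$, and that
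$\langle\dot U_i\mid i<\nu\rangle$ are $\dot Q$-names for stationary sets. Here
either $\nu=\omega$, or $\nu=\omega_1$ and $p$ forces one of (a)--(d). We may take
$\dot Q$ to be trivial below conditions incompatible with $p$.

Let $W$ be an extension by $\bP*\dot Q$ below $p$, and let $\cU$ be the family of
the sets $U_i$. Lemma~\ref{erase} applies to $W$ and $\cU$. Indeed, $\nu=\omega$
gives (v), and (b), (c), (d) give (iii), (iv), (i) respectively. Property (a)
gives (ii), because every subset of $\delta$ in the extension by $\bP$ is amenable
to $H$. Let $\dot R$ name the poset supplied by that lemma, trivial below
conditions incompatible with $p$. Then $\bQ=\bP*\dot Q*\dot R$ is ssp, and
$q=(p,1,1)$ forces that $H$ is settled, that $H$ codes no real, and that each
$U_i$ is stationary.

Take $X$, $g$ and $p^*\le p$ from Lemma~\ref{master}, with all these names in $X$.
Suppose that $p^*\in G$, and consider
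\[
k=\{\dot s^G\mid(p',\dot s,\dot r)\in g\text{ for some }p',\dot r\}.
\]
Every $p'$ occurring here is in $G$. So $k$ is a directed subset of $Q$, and it
meets each $D_\alpha$. If $(p',\dot s,\dot r)\in g$ forces $\alpha\in U_i$, then
$(p',\dot s)$ already does so, and hence $\dot s^G$ forces $\alpha\in U_i$ over
$V[G]$. Thus the interpretation of the $i$th name by $k$ includes its
interpretation by $g$. The latter is stationary in $V$, and so in $V[G]$. The
filter generated by $k$ is therefore as required. Since such a $p^*$ exists below
every such $p$, the lemma follows.
\end{proof}

\section{The $\Delta^2_1$ well-ordering}

For infinite $x\subseteq\omega$, let $\Psi(x)$ be the following statement.
\begin{quote}
There is a continuous increasing sequence $\langle M_\xi\mid\xi<\omega_2\rangle$
of members of $H(\omega_2)$, with union $H(\omega_2)$, such that no $M_\xi$ is a
level that codes $x$.
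\end{quote}
By Lemma~\ref{solovay}, $\Psi$ is $\Sigma^2_1$ in models of
$\mathrm{MA}_{\aleph_1}$. It has no parameters.

\begin{lemma}\label{decode}
In $V[G]$, $\Psi(x)$ holds if and only if $x\in A^*$.
\end{lemma}

\begin{proof}
If $x\in A^*$, then the restriction of $\langle N_\xi\rangle$ to the club added by
$\bD$, re-indexed by $\omega_2$, witnesses $\Psi(x)$.

Let $x\notin A^*$. Any sequence as in $\Psi$ agrees with $\langle N_\xi\rangle$ on
a club. So it suffices to show that $\{\xi\mid N_\xi\text{ codes }x\}$ is
stationary in $V[G]$. Let $p$ force that $\dot C$ is a club in $\omega_2$. By
Lemmas~\ref{write} and~\ref{distributive} there is $\dot R$ such that $\bP*\dot R$
is ssp and forces that $H$ is settled and codes $x$. Apply Lemma~\ref{master} with
$q=(p,1)$, $y=x$ and $\dot C\in X$. Then $N_\varepsilon$ codes $x$. Since $g$
meets the dense sets in $X$, the condition $p^*\le p$ forces that $\dot C$ is
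unbounded in $\varepsilon$. So it forces $\varepsilon\in\dot C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix in $V$ a well-ordering $\lhd$ of $\mathcal P(\omega)$. Fix a recursive
injection $(i,u,v)\mapsto\langle i,u,v\rangle$ from
$3\times\mathcal P(\omega)\times\mathcal P(\omega)$ into the infinite subsets of
$\omega$. Define $\bP$ from a regular $\mu>\lambda$ with $\mu\ge\omega_3$ and from
\[
A^*=\{\langle0,u,v\rangle\mid u\lhd v\}\cup\{\langle1,u,u\rangle\mid u\in A\}
\cup\{\langle2,u,u\rangle\mid u\notin A\}.
\]
No reals are added, so $\lhd$ well-orders the reals of $V[G]$. By
Lemma~\ref{decode}, $\lhd$, $A$ and the complement of $A$ are $\Sigma^2_1$ there.
The complement of $\lhd$ is defined by ``$u=v$ or $v\lhd u$'', so it is
$\Sigma^2_1$ too.

The axiom $(*)$ holds in $V$ by \cite{AspS}. It persists because $L(\mathbb R)$
and $L(\mathcal P(\omega_1))$ are unchanged. The remaining assertions are
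Lemmas~\ref{distributive} and~\ref{preserve}. For the example in (a), note that a
poset of size less than $2^{\aleph_2}$ satisfies the $\kappa$-chain condition for
some regular $\kappa$ with $\aleph_3\le\kappa\le2^{\aleph_2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Force $\MM^{++}$ from the supercompact cardinal \cite{FMS}, and call the result
$V$. Theorem~\ref{main}, with $A$ a singleton, gives (1).

Next, $\MM^{++}$ implies that $\Psi(x)$ fails for every $x$. A witness in $V$
would remain a witness after forcing with the poset $\bP$ defined from
$A^*=\emptyset$, contrary to Lemma~\ref{decode}. So the $\Sigma^2_1$ sentence
$\exists x\,\Psi(x)$ is false in $V$ and true in the extension given by
Theorem~\ref{main}. Both models satisfy $T_\lambda$, and they have the same
$H(\omega_2)$. This proves (2). It also shows that $\MM^{++}$ fails in the
extension, which proves (3).
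\end{proof}

\end{document}
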